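# A short proof that multi-vector embeddings are more expressive than single vectors, and the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayaram proved that approximating the Chamfer similarity of $m$-point clouds by inner products, to additive error $\varepsilon$, requires dimension $(\varepsilon^2m)^{\Omega(1/\varepsilon)}$. His proof relies on Sherstov's pattern matrix theorem and Paturi's theorem on approximate degree. We prove the full result from first principles in about a page, using the Cauchy–Schwarz inequality and the fact that the trace of a projection is its rank. In a separate section, we apply the same argument to a new dataset and obtain $m^{\Omega(1/\varepsilon^2)}$ for large $m$, which matches the known upper bound.

## 1. Introduction

A *query* is a unit vector $x\in\mathbb R^d$, and a *document* is a nonempty finite set $Y\subset\mathbb R^d$ of unit vectors. Their *score* is
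$$\operatorname{Chamfer}(\{x\},Y)=\max_{p\in Y}\,x\cdot p .$$
Given finitely many queries and documents, an *$\varepsilon$-embedding of dimension $D$* assigns to them vectors $a_x,b_Y\in\mathbb R^D$ such that every $a_x\cdot b_Y$ is within $\varepsilon$ of the score. The vectors may depend on the whole dataset, and their norms are unrestricted.

### Known results

Let every document have at most $m$ vectors.

- MUVERA [DHJLM] achieves $D=m^{O(1/\varepsilon^2)}$ when $d$, $1/\varepsilon$ and the logarithm of the dataset size are polynomial in $m$.
- Jayaram [J, Theorem 1] proved the lower bound $D\ge(\varepsilon^2m)^{\Omega(1/\varepsilon)}$ for all $\varepsilon<1/12$ and $m\ge\varepsilon^{-2}$. His dataset lies in $\mathbb R^{2m}$ and has $(2m/k)^k$ queries and $2^m$ documents, where $k=\Theta(\varepsilon^{-2})$ and $m$ is rounded down to a multiple of $k$.
- Jayaram, Lin, Mirrokni and Woodruff [JLMW] proved $D\ge m^{c_\delta/\varepsilon^{2-2\delta}}$ for each fixed $\delta\in(0,1)$, small $\varepsilon$, and $m\ge\varepsilon^{-A_\delta}$. They combine the pattern matrix theorem with Sherstov's DNF formulas of nearly linear approximate degree.
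- Agarwal et al. [AABGS] proved an exponential separation for the related problem of preserving rankings, using a sign-rank lower bound for pattern matrices.

### What is new

Our main contribution is a short, self-contained proof of Jayaram's theorem over its whole parameter range, with explicit constants.

**Theorem 1.** *Let $0<\varepsilon\le1/12$ and let $m\ge\varepsilon^{-2}$ be an integer. Put $k=\lfloor(12\varepsilon)^{-2}\rfloor$ and $N=\lfloor m/k\rfloor$. There are $(2N)^k$ queries in $\mathbb R^m$ and $2^m$ documents, each consisting of $m$ unit vectors in $\mathbb R^m$, for which every $\varepsilon$-embedding has dimension*
$$D\ge(3\varepsilon^2m)^{1/(68\varepsilon)}.$$

Appending zero coordinates gives $d=2m$, as in [J].

The proof in [J] depends on four pieces of machinery. The first is Paturi's degree bound [P], which rests on symmetrization and Markov–Bernstein inequalities. The other three lie inside the pattern matrix theorem [S]: linear programming duality, the computation of the singular values of pattern matrices, and the passage from approximate trace norm to approximate rank.

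Section 2 needs none of these and invokes no outside theorem. It multiplies two explicit polynomials, projects the product onto the space defined by the embedding, and estimates the squared length of the projection in two ways.

The argument also determines the optimal exponent for large $m$. This question was posed in [J] and nearly resolved in [JLMW].

**Theorem 2.** *Let $0<\varepsilon\le1/17$ and let $m\ge(1/\varepsilon)^{1/\varepsilon^4}$ be an integer. There are at most $2^m$ queries in $\mathbb R^m$ and at most $2^m$ documents, each consisting of at most $m$ unit vectors in $\mathbb R^m$, for which every $\varepsilon$-embedding has dimension*
$$D\ge m^{1/(20000\,\varepsilon^2)}.$$

Theorem 2 needs a much larger $m$ than the result of [JLMW], so it does not subsume that result. It is not used in the proof of Theorem 1.

### Credit for the ingredients

The dataset in Theorem 1 is Jayaram's, written with signed coordinates as in [AABGS]. The polynomial in the lemma below is, up to normalization, the dual polynomial for AND of Bogdanov, Mande, Thaler and Williamson [BMTW]. We reprove what we need about it.

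Placing such a polynomial on random coordinates with random signs is the idea behind Sherstov's method [S]. We replace his matrix analysis by a trace computation of the kind standard for Kolmogorov widths.

The dataset in Theorem 2 uses Shamir's secret sharing [Sh] along the lines of a finite plane. As in [JLMW], a document lists all possible placements of a short certificate.

## 2. Proof of Theorem 1

All expectations are uniform. For real functions on a finite set, write $\langle f,g\rangle=\mathbb E[fg]$ and $\|f\|^2=\mathbb E[f^2]$. For a vector $z$, write $z^T=\prod_{i\in T}z_i$. The monomials $\chi_T(z)=z^T$ form an orthonormal basis of the functions on $\{\pm1\}^n$.

**Lemma.** *Let $k\ge1$ and $t=\lceil\sqrt k/4\rceil$. There is a function on $\{\pm1\}^k$ of the form*
$$\varphi(z)=\sum_{|T|\ge t}c_{|T|}\,z^T,\qquad 0\le c_{|T|}\le1,$$
*such that $\mathbb E|\varphi|\le1$ and $\varphi(1,\dots,1)\ge2^k/4$.*

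*Proof.* Let
$$g(z)=\sum_{|A|\le(k-t)/2}z^A,\qquad h(z)=\sum_{|B|\ge(k+t)/2}z^B.$$
By complementation, the two sums have the same number $L$ of terms. Put $\varphi=gh/L$.

The coefficient of $z^T$ in $gh$ counts the pairs $(A,B)$ with $A\triangle B=T$. By symmetry it depends only on $|T|$. It vanishes for $|T|<t$ because $|B|-|A|\ge t$. It is at most $L$ because $A$ and $T$ determine $B$.

By Cauchy–Schwarz, $\mathbb E|\varphi|\le\|g\|\,\|h\|/L=1$.

Finally, $\varphi(1,\dots,1)=L$. The two sums together omit at most $t$ set sizes, so $2L\ge2^k(1-t\beta)$, where $\beta=\max_i2^{-k}\binom ki$. With $n=\lceil k/2\rceil$,
$$\beta=\prod_{i=1}^n\frac{2i-1}{2i}\le\frac12,\qquad \beta^2\le\prod_{i=1}^n\frac{2i-1}{2i+1}\le\frac1k.$$
Since $t=1$ or $t\le\sqrt k/2$, we get $t\beta\le1/2$ and hence $L\ge2^k/4$. ∎

**The dataset.** Fix $k$ disjoint blocks of $N$ coordinates in $[m]$. Let $X$ be the set of $x\in\{0,\pm1\}^m$ with exactly one nonzero entry in each block and none elsewhere. The queries and documents are
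$$x/\sqrt k\quad(x\in X),\qquad Y_y=\{-y_1e_1,\dots,-y_me_m\}\quad(y\in\{\pm1\}^m).$$
Let $I_x(y)=1$ if $y$ agrees with $x$ on the support of $x$, and $I_x(y)=0$ otherwise. Since $x$ has a zero entry, the score is
$$\max_i\frac{-x_iy_i}{\sqrt k}=\frac{1-I_x(y)}{\sqrt k}.$$

Take an $\varepsilon$-embedding $(a_x),(b_y)$ of dimension $D$. The functions $y\mapsto a\cdot b_y$, for $a\in\mathbb R^D$, form a space of dimension at most $D$. Let $P$ be the orthogonal projection onto this space. The space contains $f_x(y)=\sqrt k\,a_x\cdot b_y$, and since $\varepsilon\sqrt k\le1/12$,
$$|f_x-(1-I_x)|\le\tfrac1{12}\quad\text{pointwise}.\tag{1}$$

Apply $\varphi$ to the $k$ signs $x_iy_i$ with $i\in\operatorname{supp}x$, and call the result $\psi_x(y)$. Since $x^T=0$ unless $T\subseteq\operatorname{supp}x$,
$$\psi_x=\sum_{T\subseteq[m],\ t\le|T|\le k}c_{|T|}\,x^T\,\chi_T.$$

**Every $P\psi_x$ is long.** The lemma gives $\mathbb E\psi_x=0$, $\mathbb E|\psi_x|\le1$, and $\langle I_x,\psi_x\rangle=2^{-k}\varphi(1,\dots,1)\ge1/4$. By (1) and Cauchy–Schwarz,
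$$\tfrac14-\tfrac1{12}\le|\langle f_x,\psi_x\rangle|=|\langle f_x,P\psi_x\rangle|\le\tfrac{13}{12}\,\|P\psi_x\|.\tag{2}$$
Hence $\|P\psi_x\|^2\ge(2/13)^2>1/43$.

**The average $P\psi_x$ is short.** If $T\ne U$, then $\mathbb E_x[x^Tx^U]=0$, because negating a coordinate in $T\triangle U$ permutes $X$. Also $\Pr_x[T\subseteq\operatorname{supp}x]\le N^{-|T|}$. Therefore
$$\begin{aligned}
\mathbb E_x\|P\psi_x\|^2&=\sum_{t\le|T|\le k}c_{|T|}^2\,\Pr_x[T\subseteq\operatorname{supp}x]\,\|P\chi_T\|^2\\
&\le N^{-t}\sum_{T\subseteq[m]}\|P\chi_T\|^2=N^{-t}\operatorname{tr}P\le N^{-t}D.
\end{aligned}\tag{3}$$

**Conclusion.** The two estimates give $D\ge N^t/43\ge(N/43)^t$. We have $N\ge144\varepsilon^2m-1\ge143\varepsilon^2m$. Also $k\ge1/(288\varepsilon^2)$, so $t\ge1/(68\varepsilon)$. Thus $D\ge(3\varepsilon^2m)^{1/(68\varepsilon)}$. ∎

*Remark.* With the value $k=\lfloor(8\varepsilon)^{-2}\rfloor$ used in [J], the error in (1) is $1/8$, and the same lines give $D\ge N^t/81$.

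## 3. Proof of Theorem 2

In Section 2, each of the $k$ inputs of $\varphi$ occupies one coordinate of the query, so the gap in scores is $k^{-1/2}$. We now spread each input over a line in a plane with $k$ points. This raises the gap to order $k^{-1/4}$, so we can afford $k$ of order $\varepsilon^{-4}$.

Let $q$ be the largest power of $2$ with $q\le(12\varepsilon)^{-2}$. Then $q\ge2$ and $q>1/(288\varepsilon^2)$. In this section, put
$$k=q^2,\qquad t=\lceil q/4\rceil,\qquad N=\lfloor m^{1/(2q)}\rfloor.$$
The hypothesis on $m$ implies $m\ge q^{2q^2+4}\ge2^{6q}$ and $m\ge676^{32}$. In particular,
$$q^2(Nq^q)^q\le m,\qquad N\ge m^{1/(3q)}.\tag{4}$$

**Words.** A *word* is a function $\mathbb F_q\to\mathbb F_q$. Let $C_{+1}$ be the set of words given by polynomials of degree less than $q/2$. Let $C_{-1}$ be the set given by monic polynomials of degree $q/2$. Counting roots and interpolating give two facts.

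- (a) A word of $C_{+1}$ and a word of $C_{-1}$ agree in at most $q/2$ positions.
- (b) For a uniformly random word of either set, the values at any $q/2$ positions are independent and uniform.

**Tables.** Let $\Pi=\mathbb F_q^2$. A *line* is one of the $k$ sets $\ell=\{(u,\alpha u+\alpha_0):u\in\mathbb F_q\}$. Let $G$ be the additive group $\mathbb F_q^{\,q}$, with coordinates indexed by the slopes $\alpha$. A *table* is an element $z\in G^\Pi$. Its word on the line $\ell$ is
$$z[\ell](u)=z_{(u,\,\alpha u+\alpha_0)}(\alpha).$$
Each entry $z_v(\alpha)$ belongs to the word of exactly one line. So choosing a table is the same as choosing an arbitrary word for each line.

**The dataset.** We work in $\mathbb R^{\Pi\times[N]\times G}$. Queries are indexed by pairs $x=(j,w)\in[N]^\Pi\times G^\Pi$, and the query vector is
$$\frac1q\sum_{v\in\Pi}e_{v,j_v,w_v}.$$
Documents are indexed by $y\in G^{\Pi\times[N]}$. Define the table $z(x,y)$ by $z(x,y)_v=y_{v,j_v}+w_v$. The document $Y_y$ consists of all vectors
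$$\frac1{\sqrt q}\sum_{v\in\ell}e_{v,j'_v,w'_v},\tag{5}$$
where $\ell$ is a line and $x'=(j',w')$ is a query with $z(x',y)[\ell]\in C_{-1}$. It is nonempty because $w'$ is arbitrary.

All these vectors have unit length. By (4), the ambient dimension $q^2Nq^q$ and the size of each document are at most $m$. Each $x$ and each $y$ is specified by a subset of $\Pi\times[N]\times G$, so there are at most $2^m$ of each.

Let $s_x(y)$ be $\sqrt q$ times the score. It equals the maximum, over the vectors (5), of the fraction of points $v\in\ell$ with $(j_v,w_v)=(j'_v,w'_v)$. At every such point the words $z(x,y)[\ell]$ and $z(x',y)[\ell]$ agree. Hence $0\le s_x\le1$, and:

- $s_x(y)=1$ if some word of $z(x,y)$ lies in $C_{-1}$, by taking $x'=x$;
- $s_x(y)\le1/2$ if all words of $z(x,y)$ lie in $C_{+1}$, by (a).

Given an $\varepsilon$-embedding of dimension $D$, define $P$ as in Section 2. Its range contains $f_x(y)=\sqrt q\,a_x\cdot b_y$, and $|f_x-s_x|\le1/12$ pointwise.

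**The test functions.** Index the $k$ inputs of $\varphi$ by the lines. For $\sigma\in\{\pm1\}^k$, consider the random table whose words are independent, with $z[\ell]$ uniform in $C_{\sigma_\ell}$. Let $\mu_\sigma$ be its density with respect to the uniform distribution on tables. Put
$$\Phi=\mathbb E_\sigma[\varphi(\sigma)\mu_\sigma],\qquad \psi_x(y)=\Phi(z(x,y)).$$

**Every $P\psi_x$ is long.** For fixed $x$ and uniform $y$, the table $z(x,y)$ is uniform. So $\mathbb E\psi_x=\mathbb E\varphi=0$ and $\mathbb E|\psi_x|=\mathbb E|\Phi|\le1$.

By the two properties of $s_x$, only $\sigma=(1,\dots,1)$ contributes to $\langle1-s_x,\psi_x\rangle$, and it contributes at least $\frac14\cdot\frac12$. As in (2),
$$\tfrac18-\tfrac1{12}\le|\langle f_x,\psi_x\rangle|\le\tfrac{13}{12}\,\|P\psi_x\|.$$
Hence $\|P\psi_x\|^2\ge1/676$.

**The average $P\psi_x$ is short.** Expand $\Phi=\sum_\xi\widehat\Phi(\xi)\,\xi$ in the characters $\xi(z)=\prod_v\xi_v(z_v)$ of $G^\Pi$. These take values $\pm1$, since $q$ is a power of $2$. We have $|\widehat\Phi(\xi)|\le\mathbb E|\Phi|\le1$. Let $U_\xi$ be the set of points $v$ at which $\xi_v$ is nontrivial. We claim that
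$$\widehat\Phi(\xi)\ne0\quad\Longrightarrow\quad|U_\xi|\ge3q^2/32.\tag{6}$$

Indeed, $\widehat\Phi(\xi)=\mathbb E_\sigma[\varphi(\sigma)\langle\mu_\sigma,\xi\rangle]$. By (b), the law of $(z_v)_{v\in U_\xi}$ under $\mu_\sigma$ depends only on those $\sigma_\ell$ with $|\ell\cap U_\xi|>q/2$. The same therefore holds for $\langle\mu_\sigma,\xi\rangle$. Since $\varphi$ is orthogonal to every function of fewer than $t$ inputs, a nonzero coefficient requires at least $t$ such lines. Two lines share at most one point, so
$$|U_\xi|\ge\frac{tq}2-\binom t2=\frac{t(q-t+1)}2\ge\frac{3q^2}{32}.$$
This proves (6).

For $x=(j,w)$ we now have
$$\psi_x=\sum_\xi\widehat\Phi(\xi)\,\xi(w)\,\chi_{j,\xi},\qquad\text{where }\chi_{j,\xi}(y)=\prod_v\xi_v(y_{v,j_v}).$$
Averaging $\|P\psi_x\|^2$ over $w$ removes the cross terms. The character $\chi_{j,\xi}$ of $G^{\Pi\times[N]}$ determines both $\xi$ and the restriction of $j$ to $U_\xi$. So any given character $\chi$ arises from at most one $\xi$, and then with probability $N^{-|U_\xi|}$ over $j$. The characters form an orthonormal basis, so as in (3),
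$$\mathbb E_x\|P\psi_x\|^2=\sum_\xi\widehat\Phi(\xi)^2\,\mathbb E_j\|P\chi_{j,\xi}\|^2\le N^{-3q^2/32}\sum_\chi\|P\chi\|^2\le N^{-3q^2/32}D.$$

**Conclusion.** The two estimates, together with (4) and $m\ge676^{32}$, give
$$D\ge\frac{N^{3q^2/32}}{676}\ge\frac{m^{q/32}}{676}\ge m^{q/64}\ge m^{1/(20000\,\varepsilon^2)}.\qquad∎$$
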